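# The Steiner Ratio of Rectilinear Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *Steiner ratio* $\rho_d$ of rectilinear $d$-space is the infimum, over all finite point sets in $\mathbb R^d$, of the length of a minimum rectilinear Steiner tree divided by the length of a minimum rectilinear spanning tree. In 1976 Hwang proved that $\rho_2=2/3$, and Graham and Hwang conjectured that $\rho_d=d/(2d-1)$ for all $d$. We prove the following.

- The Graham–Hwang conjecture is false in every dimension $d\ge 3$. In $\mathbb R^3$ there is a counterexample with 32 points.
- The correct asymptotic value is $\rho_d=\frac12+\frac{1+o(1)}{2d\log_2 d}$. It is already attained by sparse point sets inside a narrow cylinder.

## 1 Introduction

A *rectilinear Steiner tree* for a finite set $P\subset\mathbb R^d$ of *terminals* is a tree that consists of axis-parallel segments and contains $P$. Finding a shortest such tree (an MRST) is a basic problem in network design and circuit layout. It is NP-hard already in the plane [7]. The standard substitute is a minimum spanning tree of $P$ in the $\ell_1$-metric, and the Steiner ratio measures how much this substitute can lose. Writing $\mathrm{smt}(P)$ and $\mathrm{mst}(P)$ for the two lengths, it is defined as

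$$\rho_d:=\inf\left\{\frac{\mathrm{smt}(P)}{\mathrm{mst}(P)} \;:\; P\subset\mathbb R^d,\ 2\le |P|<\infty\right\}.$$

Much is known in the plane. Hanan [10] showed that some MRST lies on the grid spanned by the terminals. Hwang [11] classified the full components of an MRST, and used the classification to prove $\rho_2=2/3$. Fomin et al. [5] gave a subexponential exact algorithm. Alkema and de Berg [1] used Hwang's classification to obtain faster algorithms for sparse and random point sets in a narrow strip. They proposed higher dimensions, and narrow cylinders in particular, as a next step.

Hwang's classification does not extend to $d\ge3$, and there the question it was designed to answer has remained open. An argument of Moore, reported by Gilbert and Pollak [8], shows that the Steiner ratio of every metric space is at least $1/2$. The $2d$ points $\pm\mathbf e_1,\dots,\pm\mathbf e_d$ have pairwise distance 2 and are connected by a star of length $2d$. Hence

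$$\frac12\le\rho_d\le\frac{d}{2d-1}=\frac12+\frac1{4d-2}.$$

Graham and Hwang [9] conjectured that the upper bound is the true value; see also Cieslik's monograph [3]. To our knowledge, neither bound had been improved for any $d\ge3$. For comparison, the Steiner ratio is at least $2/3$ in every normed plane [6], and it exceeds $0.615$ in every Euclidean space [4].

**Our contribution.** We settle the conjecture in all remaining dimensions, and we determine the rate at which $\rho_d$ tends to $1/2$, including the leading constant.

- *Counterexamples.* We give 32 points in $\mathbb R^3$ with ratio at most $37/62<3/5$ (Section 3). For $d\ge4$ we give counterexamples that wind around a line (Section 4). Thus the conjecture holds if and only if $d\le2$.

- *The asymptotic value.* Write $\rho_d=\frac12+\frac1{2\kappa_d}$, so that the conjecture reads $\kappa_d=2d-1$. We prove
$$d\log_2 d-O(d)\;\le\;\kappa_d\;\le\; d\log_2 d+O\big(d\sqrt{\log d}\big).$$
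The first inequality comes from point sets in a cylinder (Section 4). The second is a statement about all point sets (Section 5), and its proof also gives $\rho_d>1/2$ for every $d$. Consequently, the worst-case approximation factor of the minimum spanning tree is $2-\frac{2+o(1)}{d\log_2 d}$.

Three ingredients have precedents. Long helical point sets were used in Euclidean space by Smith and Smith [13]. Rooted binary trees and their decompositions into paths are standard in the study of $k$-restricted Steiner trees [2]. Finally, we treat a range of radii $[R,2R]$ with a single inequality, which adapts the analysis of the nearest-neighbor heuristic by Rosenkrantz, Stearns and Lewis [12]. The proofs below are self-contained.

## 2 Preliminaries

**Notation and terminology.** Throughout, $\|\cdot\|$ is the $\ell_1$-norm, and all distances are measured in this norm. A *direction* is one of the $2d$ vectors $\pm\mathbf e_i$. The *slack* of a terminal set $P$ is

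$$S(P):=2\,\mathrm{smt}(P)-\mathrm{mst}(P)\ge0.$$

Since $\mathrm{smt}(P)/\mathrm{mst}(P)=\frac12+S(P)/(2\,\mathrm{mst}(P))$, we have

$$\kappa_d=\sup_P \frac{\mathrm{mst}(P)}{S(P)}. \tag{1}$$

We bound spanning trees from below with the following well-known formula.

**Observation 1.** *Let $c(t)$ be the number of components of the graph on $P$ that joins all pairs at distance at most $t$. Then $\mathrm{mst}(P)=\int_0^\infty (c(t)-1)\,dt$.*

*Proof.* The tree built by Kruskal's algorithm has exactly $c(t)-1$ edges longer than $t$. ∎

**Binary form of an MRST.** An MRST on at least two terminals can be represented by a rooted tree $T$ with the following properties. The nodes are placed at points of $\mathbb R^d$, not necessarily distinct. The leaves correspond bijectively to the terminals, and every internal node has two children. An edge $vc$ has length $\ell(vc):=\|v-c\|$, and the total length is $\mathrm{smt}(P)$.

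To obtain $T$, use edges of length zero to turn terminals into leaves and to split nodes of degree greater than three. Then suppress the nodes of degree two, and subdivide one edge to create the root.

When we write an edge as $vc$, the node $v$ is the parent of $c$. For a function $\omega$ on the edges, $\omega(u,v)$ denotes its sum over the path between $u$ and $v$, and $\omega(F)$ denotes its sum over a subgraph $F$.

**Path decompositions.** Let $\omega$ be a nonnegative function on the edges of $T$. At each internal node, choose one child edge that starts an $\omega$-heaviest path down to a leaf, and call this edge *preferred*. For each leaf, form a path by climbing along preferred edges for as long as possible, and then taking one more edge unless the root has been reached. These paths partition the edges of $T$. We call them the *$\omega$-decomposition*.

Every node $v$ is reached from exactly one leaf using only preferred edges. We say that $v$ *belongs to* the path of that leaf. The next observation is immediate from the construction.

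**Observation 2.** *If $v$ belongs to the path $\pi$, then the part of $\pi$ below $v$ is an $\omega$-heaviest path from $v$ down to a leaf. Unless $v$ is the root, $\pi$ also contains the edge above $v$.*

## 3 A point set in three dimensions

We define a set $P_3\subset\mathbb Z^3$ by its horizontal layers. A point $(x,y,z)$ is in $P_3$ if $|z|\le2$ and $(x,y)\in Z_z$, where

$$
\begin{aligned}
Z_0&:=\{\pm(1,-1),\ \pm(5,1),\ \pm(3,3),\ \pm(6,-2),\ \pm(8,0),\ \pm(0,4),\ \pm(2,6)\},\\
Z_1&:=\{(2,1),\ (-3,0),\ (4,-1),\ (-1,-2)\},\qquad Z_{-1}:=-Z_1,\\
Z_2&:=\{(0,0),\ \pm(6,0),\ \pm(2,4)\},\qquad Z_{-2}:=Z_2 .
\end{aligned}
$$

The set has $14+2\cdot4+2\cdot5=32$ points, and $P_3=-P_3$. See Figure 1.

```
 6   . . . . . . . . . . o . . . . . .
 5   . . . . . . . . . . . . . . . . .
 4   . . . . . . . . o . # . . . . . .
 3   . . . . . . . . . . . o . . . . .
 2   . . o . . . . . . - . . . . . . .
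 1   . . . . - . . o . . + . . o . . .
 0   o . # . . + . . # . . - . . # . o
-1   . . . o . . - . . o . . + . . . .
-2   . . . . . . . + . . . . . . o . .
-3   . . . . . o . . . . . . . . . . .
-4   . . . . . . # . o . . . . . . . .
-5   . . . . . . . . . . . . . . . . .
-6   . . . . . . o . . . . . . . . . .
    -8      -4       0       4       8
```

**Figure 1.** The set $P_3$ seen from above. The symbols `o`, `+` and `-` mark points with $z=0$, $1$ and $-1$, respectively. Each `#` marks two points, with $z=\pm2$.

**Proposition 3.** *We have $\mathrm{smt}(P_3)\le74$ and $\mathrm{mst}(P_3)\ge124$. Hence $\rho_3\le 37/62<3/5$.*

*Proof.* Take the three segments

$$[(-6,0,0),(6,0,0)],\qquad [(2,0,0),(2,4,0)],\qquad [(-2,0,0),(-2,-4,0)].$$

Their union is connected and has length 20. The ten points

$$\pm(1,-1,0),\quad \pm(5,1,0),\quad \pm(3,3,0),\quad \pm(2,1,1),\quad \pm(-3,0,1)$$

are at distance 1 from this union, and the other 22 points are at distance 2. So $\mathrm{smt}(P_3)\le20+10+44=74$.

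For the spanning tree it suffices to show that all pairwise distances are at least 4, since $31\cdot4=124$. Every point has an even coordinate sum, so we only have to exclude distance 2. Two points at distance 2 would differ in height by 0, 1 or 2.

- Difference 0 would require two points of one layer at distance 2. Within each of $Z_0$, $Z_1$ and $Z_2$, all distances are at least 4.
- Difference 1 would require, up to the symmetry $P_3=-P_3$, a point of $Z_1$ with a grid neighbor in $Z_0\cup Z_2$. None of the sixteen grid neighbors of the points of $Z_1$ lies in that set.
- Difference 2 would require a point in $Z_0\cap Z_2$ or in $Z_1\cap Z_{-1}$. Both sets are empty. ∎

## 4 Sparse point sets inside a narrow cylinder

In this section $d\ge4$. Our trees have a long *spine* on the first coordinate axis. At regular intervals a *stem* leaves the spine, and the stems cycle through the directions orthogonal to it. Each stem carries short *twigs*. A twig of length $w$ will add $w$ to the Steiner tree and $2w$ to the spanning tree, provided that it stays far enough from the terminals of the other stems. We first state conditions that guarantee this, and then choose the twig lengths.

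**The construction.** Put $q:=2d-2$, and let $u_0,\dots,u_{q-1}$ be the directions

$$\mathbf e_2,\,-\mathbf e_2,\,\mathbf e_3,\,-\mathbf e_3,\,\dots,\,\mathbf e_d,\,-\mathbf e_d,$$

in this order. Let $|k|_q$ denote the distance from the integer $k$ to the nearest multiple of $q$. A *twig table* is a nonnegative matrix $(w_{ij})_{i,j\in\mathbb Z_q}$ with zero diagonal such that

- **(a)** $w_{ij}+w_{ji}\le |i-j|_q-1$ for all distinct $i,j$;
- **(b)** $\min(w_{ij},w_{i'j})\le|i-i'|_q-1$ for all distinct $i,i',j$.

Its *value* is $\bar w:=\frac1q\sum_{i,j}w_{ij}$. By (a) we have $w_{ij}<q-1$. Opposite directions have consecutive indices, so $w_{ij}=0$ whenever $u_j=\pm u_i$.

For an integer $i$ and for $j\in\mathbb Z_q$, define

$$p(i,j):=2i\,\mathbf e_1+(q-1-w_{ij})\,u_i+w_{ij}\,u_j,$$

where the indices of $u$ and $w$ are read modulo $q$. The points with first index $i$ form *branch $i$*. All those with $w_{ij}=0$ coincide with the *tip* $2i\,\mathbf e_1+(q-1)u_i$. The others are called *twig ends*.

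**Lemma 4.** *(i) For $j\ne j'$ we have $\|p(i,j)-p(i,j')\|=2\max(w_{ij},w_{ij'})$.*

*(ii) Points in different branches are at distance at least $2q$.*

*Proof.* Twigs of positive length are orthogonal to $u_i$, and $u_j\neq u_{j'}$. Hence the distance in (i) equals $|w_{ij}-w_{ij'}|+w_{ij}+w_{ij'}$, as claimed.

For (ii), consider $p(i,j)$ and $p(i',j')$ with $m:=i'-i>0$. If $m\ge q$, the first coordinate alone gives the bound. So assume $m<q$. Write the components of the two points orthogonal to $\mathbf e_1$ as $\sum_k\alpha_ku_k$ and $\sum_k\alpha'_ku_k$, with the coefficients from the definition. In each sum the coefficients are nonnegative and add up to $q-1$, and no two opposite directions both occur. Therefore

$$\|p(i,j)-p(i',j')\|=2m+\sum_k|\alpha_k-\alpha'_k|=2m+2(q-1)-2\Omega,$$

where $\Omega:=\sum_k\min(\alpha_k,\alpha'_k)$.

If $j=j'\notin\{i,i'\}$ modulo $q$, then $\Omega=\min(w_{ij},w_{i'j})$. Otherwise only $k=i$ and $k=i'$ can contribute, and so $\Omega\le \alpha'_i+\alpha_{i'}\le w_{i'i}+w_{ii'}$. Conditions (b) and (a), respectively, give $\Omega\le|m|_q-1\le m-1$. Thus the distance is at least $2q$. ∎

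**Lemma 5.** *If there is a twig table of value $\bar w$, then $\kappa_d\ge q+\bar w$.*

*Proof.* Let $N$ be a multiple of $q$, and let $P$ consist of branches $0,\dots,N-1$. We connect $P$ by a spine of length less than $2N$, by $N$ stems of length $q-1$ that run from the spine to the tips, and by a segment of length $w_{ij}$ from each twig end $p(i,j)$ to its stem. This shows

$$\mathrm{smt}(P)\le N(q+1+\bar w).$$

Now consider the graph of Observation 1 for some $t<2q$. By Lemma 4 it has no edges between different branches, and every twig end with $2w_{ij}>t$ is isolated. The $N$ tips lie in $N$ further components. Integrating over $0\le t<2q$ gives

$$\mathrm{mst}(P)\ge 2q(N-1)+2N\bar w.$$

Letting $N\to\infty$, we obtain

$$\rho_d\le\frac{q+1+\bar w}{2(q+\bar w)}=\frac12+\frac1{2(q+\bar w)}. \qquad ∎$$

These point sets lie within distance $q-1$ of the first axis, and each unit-length piece of this cylinder contains at most $q$ of their points. For fixed $d$ they are therefore sparse in the sense of [1].

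**Choosing the twigs.** The conjectured value of $\kappa_d$ is $q+1$. Any twig table of value greater than 1 thus yields a counterexample.

**Lemma 6.** *For every $d\ge4$ there is a twig table of value at least $3/2$, and there is a twig table of value at least $\frac q2\log_2q-7q$.*

*Proof.* For the first claim we use one nonzero entry per column, so that (b) holds automatically. If $d=4$, then $q=6$. We set $w_{j+3,j}:=2$ for even $j$ and $w_{j+2,j}:=1$ for odd $j$. This satisfies (a) and has value $9/6$. If $d\ge5$, we set $w_{j+q/2,\,j}:=(q-2)/4$ for all $j$. This satisfies (a) and has value $(q-2)/4\ge3/2$.

For the second claim we arrange the lengths like the marks on a ruler. For $1\le k\le q-1$, let $\beta(k)$ be the largest power of 2 dividing $k$, and put

$$f(k):=\min\left\{\beta(k)-1,\ \frac{|k|_q-1}{2}\right\},\qquad w_{j+k,\,j}:=f(k).$$

The second term of the minimum ensures (a). To check (b), let $1\le k<k'\le q-1$. Then $k'-k\ge\min(\beta(k),\beta(k'))$ and $q-(k'-k)>k\ge\beta(k)$. Hence

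$$|k'-k|_q-1\ge\min(\beta(k),\beta(k'))-1\ge\min(f(k),f(k')).$$

The value of the table is $\sum_k f(k)$. Let $J:=\lfloor\log_2q\rfloor$ and $1\le s\le J$. At least $q/2^{s+1}-3$ odd multiples $k$ of $2^s$ satisfy $2^{s+1}\le k\le q-2^{s+1}$, and each of them has $f(k)=2^s-1$. Therefore

$$\bar w\ \ge\ \sum_{s=1}^J\Big(\frac q{2^{s+1}}-3\Big)(2^s-1)\ \ge\ \frac{qJ}2-\frac q2-6q\ \ge\ \frac q2\log_2q-7q. \qquad ∎$$

Proposition 3 and Lemmas 5 and 6 together give our first result.

**Theorem 7.** *For every $d\ge3$ we have $\rho_d<d/(2d-1)$. Moreover, for $d\ge4$,*

$$\kappa_d\ \ge\ \max\Big\{2d-\tfrac12,\ (d-1)\big(\log_2(d-1)-11\big)\Big\}.$$

## 5 Arbitrary point sets

We now show that the ruler construction is asymptotically optimal. Fix $P\subset\mathbb R^d$ with $|P|\ge2$. Let $T$ be an MRST on $P$ in binary form, with root $o$. Write $L:=\mathrm{smt}(P)$ and $S:=S(P)$.

In Section 4, twice the length of the constructed tree exceeded the spanning tree by essentially the length of the spine. A general tree has no spine, so our first step is to build a substitute. This is a second weight function $g$ on $T$, of total weight at most $S$. Next we fix a direction and distribute the movement of $T$ in that direction over the terminals. Terminals that receive a large share turn out to be far apart with respect to $g$. We then bound the shares by a packing argument, one scale at a time. Each edge matters only for a range of scales of ratio roughly $d$, and this produces the factor $\log d$.

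**Distributing the slack.** The *height* $h(v)$ of a node $v$ is the minimum length of a path in $T$ from $v$ down to a leaf. Note that a node can have a smaller height than one of its children.

**Lemma 8.** *We have $\sum_v h(v)\le L$. Furthermore, there is a nonnegative function $g$ on the edges of $T$ such that*

*(i) $g(T)+2h(o)\le S$;*

*(ii) $g(vc)\ge\ell(vc)+h(c)-h(v)$ for every edge $vc$;*

*(iii) $g(a,b)\ge\ell(a,b)-\|a-b\|$ for all leaves $a,b$.*

*Proof.* For an internal node $v$, consider the two numbers $\ell(vc)+h(c)$, where $c$ is a child of $v$. The smaller one is $h(v)$. Call the larger one $H(v)$, and let $e_v$ be a child edge that attains it. Summing over all edges gives

$$L+\sum_{c\ne o}h(c)=\sum_{v\text{ internal}}\big(h(v)+H(v)\big).$$

Leaves have height zero, so

$$L=h(o)+\sum_{v\text{ internal}}H(v). \tag{2}$$

In particular, $\sum_vh(v)\le L$.

Let $D(v)$ be the minimum of $\|a-b\|$ over all leaves $a$ and $b$ that lie in different child subtrees of $v$. Then $D(v)\le h(v)+H(v)$. Choosing a minimizing pair for every internal node yields a spanning tree of $P$, by induction on the subtrees. Hence $\mathrm{mst}(P)\le\sum_vD(v)$.

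Define $g(e_v):=2H(v)-D(v)$, and give the other child edge of $v$ weight zero. Now (i) follows from (2).

Put $x(vc):=\ell(vc)+h(c)-h(v)\ge0$. On the child edge of $v$ other than $e_v$, both $x$ and $g$ vanish. On $e_v$ we have

$$g(e_v)-x(e_v)=h(v)+H(v)-D(v)\ge0.$$

This proves (ii) and the nonnegativity of $g$.

Finally, let $v$ be the lowest common ancestor of two distinct leaves $a$ and $b$. Telescoping gives $x(a,b)=\ell(a,b)-2h(v)$. The path between $a$ and $b$ contains $e_v$, so

$$g(a,b)\ge x(a,b)+h(v)+H(v)-D(v)\ge\ell(a,b)-D(v)\ge\ell(a,b)-\|a-b\|. \qquad ∎$$

**Assigning radii to the terminals.** For a direction $\tau$ and an edge $vc$, let $\ell_\tau(vc):=\max(0,\langle c-v,\tau\rangle)$. These $2d$ functions add up to $\ell$, so we can fix a direction $\tau$ with $\ell_\tau(T)\ge L/(2d)$.

Let $\pi_a$ be the path of the leaf $a$ in the $\ell_\tau$-decomposition. Define the *radius* $r_a:=\ell_\tau(\pi_a)$, and put $\gamma_a:=g(\pi_a)$. Since the paths partition the edges,

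$$\sum_a r_a\ge\frac L{2d}\qquad\text{and}\qquad\sum_a\gamma_a\le S. \tag{3}$$

**Lemma 9.** *Any two distinct leaves $a,b$ satisfy $g(a,b)\ge2\min(r_a,r_b)$.*

*Proof.* Let $v$ be their lowest common ancestor, and walk along $T$ from $a$ to $b$. The total movement $\mu^-$ in direction $-\tau$ is at least $\ell_\tau(v,a)$. The total movement $\mu^+$ in direction $\tau$ is at least $\ell_\tau(v,b)$. The corresponding coordinate contributes $\mu^++\mu^-$ to $\ell(a,b)$, but only $|\mu^+-\mu^-|$ to $\|a-b\|$. By Lemma 8(iii),

$$g(a,b)\ge2\min\big(\ell_\tau(v,a),\ell_\tau(v,b)\big).$$

Assume that $b$ lies below the non-preferred child edge of $v$. Then $\pi_b$ is contained in the path from $v$ to $b$, so $\ell_\tau(v,b)\ge r_b$. If $\pi_a$ is contained in the path from $v$ to $a$, then likewise $\ell_\tau(v,a)\ge r_a$. Otherwise $v$ belongs to $\pi_a$, and Observation 2 gives $\ell_\tau(v,a)\ge\ell_\tau(v,b)\ge r_b$. In both cases the lemma follows. ∎

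**Packing at a single scale.** Fix parameters $0<\varepsilon\le1/2$ and $K\ge1$. For a *scale* $R>0$ and a radius $r>R$, put

$$\varphi_R(r):=\min(R,\,r-R).$$

If $r,r'>R$, then $\varphi_R(r)+\varphi_R(r')\le(r-R)+R=r$, and symmetrically for $r'$. Thus

$$\varphi_R(r)+\varphi_R(r')\le\min(r,r'). \tag{4}$$

A radius $r>0$ can be recovered by integrating over the scales:

$$\int_0^r\varphi_R(r)\,\frac{dR}R=\frac r2+\int_{r/2}^r\Big(\frac rR-1\Big)dR=r\ln2. \tag{5}$$

At scale $R$, call a node $v$ *low* if $h(v)\le R/2$, *high* if $h(v)>KR$, and *active* otherwise. We use the following notation.

- $A(R)$ is the set of leaves $a$ with $\gamma_a/\varepsilon\le R<r_a$.
- $X(R)$ is the total $g$-weight of the edges whose upper endpoint is active.
- $n_{\rm high}(R)$ is the number of high nodes.
- $n_{\rm drop}(R)$ is the number of nodes that are not low, and that either are the root or have a low parent.
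- $n_{\rm long}(R)$ is the number of paths in the $g$-decomposition whose $g$-weight exceeds $\varepsilon R$.

**Lemma 10.** *For every $R>0$,*

$$\sum_{a\in A(R)}\big(4\varphi_R(r_a)-2\varepsilon R\big)\ \le\ X(R)+4R\,\big(2n_{\rm high}(R)+n_{\rm drop}(R)+n_{\rm long}(R)\big).$$

*Proof.* Put $s_a:=2\varphi_R(r_a)-\varepsilon R$. The left-hand side is $\sum_a 2s_a$, and $s_a\le2R$. We may discard the leaves with $s_a\le0$. For each remaining leaf $a$, let $y_a$ be the ancestor of $a$ closest to the root that satisfies $g(y_a,a)\le\varepsilon R$.

Since $\gamma_a\le\varepsilon R$, the path from $y_a$ to $a$ contains $\pi_a$. Summing Lemma 8(ii) along this path gives

$$h(y_a)\ge\ell(y_a,a)-g(y_a,a)\ge r_a-\varepsilon R>R/2.$$

So $y_a$ is not low. For two distinct remaining leaves $a$ and $b$, Lemma 9 and (4) give

$$g(y_a,y_b)\ge g(a,b)-2\varepsilon R\ge s_a+s_b>0. \tag{6}$$

In particular, the nodes $y_a$ are distinct. The leaves for which $y_a$ is high therefore contribute at most $4R\,n_{\rm high}(R)$ to the sum.

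For all other leaves, $y_a$ is active. Define a *run* to be a maximal sequence of consecutive active nodes that belong to the same path of the $g$-decomposition. The runs partition the active nodes, and the edges inside runs have total $g$-weight at most $X(R)$. Call a run *occupied* if it contains some $y_a$. If an occupied run $\sigma$ contains $y_{a_1},\dots,y_{a_k}$ in this order, then by (6),

$$\sum_{i=1}^k2s_{a_i}\le s_{a_1}+s_{a_k}+\sum_{i=1}^{k-1}g(y_{a_i},y_{a_{i+1}})\le4R+g(\sigma).$$

It remains to show that there are at most $n_{\rm drop}(R)+n_{\rm high}(R)+n_{\rm long}(R)$ occupied runs. Let $v$ be the top node of an occupied run, and let $\pi$ be the path of the $g$-decomposition to which $v$ belongs. By maximality of the run, one of three cases applies.

1. The node $v$ is the root or has a low parent. There are at most $n_{\rm drop}(R)$ such runs.

2. The parent of $v$ is high and belongs to $\pi$. A node has only one preferred child edge, so there are at most $n_{\rm high}(R)$ such runs.

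3. The node $v$ has a parent that does not belong to $\pi$. This happens for at most one run per path $\pi$. Take a node $y_a$ in the run. It is not the root, so it has a parent $y'$. By Observation 2, $\pi$ contains the edge $y'y_a$ and a $g$-heaviest path from $y_a$ down to a leaf. Hence $g(\pi)\ge g(y',a)>\varepsilon R$, by the choice of $y_a$. So there are at most $n_{\rm long}(R)$ such runs. ∎

**Combining the scales.** We integrate the inequality of Lemma 10 over $R>0$ with respect to $dR/R$.

Consider the left-hand side first. By (5) and the bound $\varphi_R\le R$, a leaf $a$ contributes at least

$$4r_a\ln2-\frac{4\gamma_a}{\varepsilon}-2\varepsilon r_a .$$

This also holds if $a$ lies in no set $A(R)$, because then $r_a\le\gamma_a/\varepsilon$ and the expression is at most zero. By (3), the integral of the left-hand side is at least

$$(2\ln2-\varepsilon)\frac Ld-\frac{4S}\varepsilon .$$

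We bound the four terms on the right-hand side using Lemma 8.

- An edge $vc$ is counted in $X(R)$ only when $h(v)/K\le R<2h(v)$. Hence $\int X(R)\,dR/R\le S\ln(2K)$.
- A node $v$ is high when $R<h(v)/K$. Hence $\int n_{\rm high}(R)\,dR=\sum_vh(v)/K\le L/K$.
- The root is counted in $n_{\rm drop}(R)$ when $R<2h(o)$. A node $c$ with parent $v$ is counted when $2h(v)\le R<2h(c)$, and this interval has length at most $2g(vc)$. Hence $\int n_{\rm drop}(R)\,dR\le2h(o)+2g(T)\le2S$.
- A path $\pi$ is counted in $n_{\rm long}(R)$ when $R<g(\pi)/\varepsilon$. Hence $\int n_{\rm long}(R)\,dR=g(T)/\varepsilon\le S/\varepsilon$.

Altogether we obtain

$$(2\ln2-\varepsilon)\frac Ld\ \le\ S\Big(\ln(2K)+\frac8\varepsilon+8\Big)+\frac{8L}K .$$

With $K:=8d/\varepsilon$ this becomes

$$(\ln2-\varepsilon)\frac{2L}d\ \le\ S\Big(\ln\frac{16d}\varepsilon+\frac8\varepsilon+8\Big).$$

We have $\mathrm{mst}(P)\le2L$, and $P$ was arbitrary. Equation (1) therefore yields the following bound.

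**Proposition 11.** *For every $d\ge1$ and every $0<\varepsilon\le1/2$,*

$$\kappa_d\ \le\ d\cdot\frac{\ln(16d/\varepsilon)+8/\varepsilon+8}{\ln2-\varepsilon}.$$

*In particular, $\rho_d>1/2$ for every $d$.*

For $d\ge55$ we may take $\varepsilon:=1/\sqrt{\ln d}$. The numerator is then $\ln d+O(\sqrt{\ln d})$, and the reciprocal of the denominator is $1/\ln2+O(1/\sqrt{\ln d})$. Combining this with Theorem 7 gives our second result.

**Theorem 12.** *As $d\to\infty$, we have $d\log_2d-O(d)\le\kappa_d\le d\log_2d+O(d\sqrt{\log d})$. Hence the Steiner ratio of rectilinear $d$-space is*

$$\rho_d=\frac12+\frac{1+o(1)}{2d\log_2d}.$$

## 6 Concluding remarks

The formula $\rho_d=d/(2d-1)$ holds only on the line and in the plane. In high dimensions it overestimates $\rho_d-\frac12$ by a factor $(\frac12+o(1))\log_2d$. Up to lower-order terms, the worst case is attained by periodic point sets around a line.

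We have not determined $\rho_d$ exactly for any $d\ge3$, and we do not claim that the set $P_3$ is extremal or smallest. The exact value of $\rho_3$ is the most immediate open problem. It would also be interesting to know whether $\kappa_d=d\log_2d+O(d)$.

Lemma 8 uses only the triangle inequality, and the rectilinear norm enters the lower bound on $\rho_d$ only through the choice of the radii. The method may therefore be useful for other normed spaces as well.
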